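\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\LG}{\mathrm{LG}}

\begin{document}

\title{Conormal Varieties of Cominuscule Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a cominuscule flag variety in good characteristic, and let $C_w\subset T^*X$ be the conormal variety of a Schubert variety $X_w$. Singh conjectured that $C_w$ is the scheme-theoretic intersection of the preimages of $X_w$ and of the associated orbital variety. We prove this for every $X$ other than the Lagrangian Grassmannians $\LG(n,2n)$, $n\geq3$. For simply laced $G$ we also show that $C_w$ is normal and Cohen--Macaulay in every characteristic. In an appendix, we show that each excluded Lagrangian Grassmannian has a conormal variety with neither property. This determines all cominuscule flag varieties whose Schubert varieties have normal conormal varieties.
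\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k$ be an algebraically closed field. We count characteristic zero as good. Fix a simple, simply connected group $G$ with Lie algebra $\fg$, a Borel subgroup $B$, and a cominuscule parabolic subgroup $P\supset B$ with nilradical $\fu$. Then $X:=G/P$ is a Grassmannian, a quadric, a maximal orthogonal or Lagrangian Grassmannian, or one of two varieties of types $E_6$ and $E_7$. Its cotangent bundle carries two maps
\[
X\xleftarrow{\ \pi\ }T^*X=G\times^P\fu\xrightarrow{\ \mu\ }\fg .
\]
The \emph{conormal variety} $C_w$ of a Schubert variety $X_w\subset X$ is the closure of the conormal bundle of its smooth locus. Its image under $\pi$ is $X_w$, and its image under $\mu$ is the closure of an orbital variety.

Singh conjectured that these two images supply all the equations of $C_w$ \cite{Singh}. In this article we study this conjecture together with the singularities of $C_w$. We prove two main results:

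\begin{thm*}[Theorem \ref{equations} and Proposition \ref{quadrics}]
Suppose that the characteristic is good and that $X$ is not $\LG(n,2n)$ with $n\geq3$. For every Schubert variety $X_w\subset X$, there is an equality of schemes
\[
C_w=\pi^{-1}(X_w)\cap\mu^{-1}\bigl(\mu(C_w)\bigr).
\]
\end{thm*}

\begin{thm*}[Theorems \ref{singularities} and \ref{classification}]
If $G$ is simply laced, then in every characteristic each $C_w$ is normal and Cohen--Macaulay and has a rational resolution. For arbitrary $G$ in good characteristic, the following are equivalent: every $C_w$ is normal; every $C_w$ is Cohen--Macaulay; $X$ is not $\LG(n,2n)$ with $n\geq3$.
\end{thm*}

The study of these varieties goes back to Strickland's work on conormal varieties of determinantal varieties \cite{Strickland}. Lakshmibai and Singh embedded $T^*X$ in an affine Schubert variety. They showed that $C_w$ is open in a Schubert subvariety exactly when the Schubert variety dual to $X_w$ is smooth, in which case $C_w$ is normal and Cohen--Macaulay \cite{LS}. Singh then resolved every $C_w$ by a vector bundle on a Bott--Samelson variety, and obtained the set-theoretic form of his conjecture in types $A$, $B$ and $C$ \cite{Singh}. Closure relations among the relevant $B$-orbits are studied in \cite{GMP}, and the normality of conormal varieties for $\mathrm{GL}_n$ is the subject of the recent preprint \cite{BL}. To our knowledge, the scheme-theoretic conjecture was open even for ordinary Grassmannians.

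The second theorem also belongs to the theory of Borel orbit closures in spherical varieties. Achinger and Perrin proved its analogue for products of two simply laced cominuscule flag varieties \cite{AP}. Bender and Perrin treated $B$-conjugacy classes of nilpotent elements of height two \cite{BP}. Over $\C$, Brion showed that multiplicity-free Borel orbit closures have rational singularities under mild hypotheses \cite{Brion01}. Together with Lemma \ref{moves}, this offers another route to the simply laced case of the second theorem in characteristic zero.

Our proofs begin in a single fiber of $T^*X$. Let $L$ be the Levi factor of $P$, let $B_L=B\cap L$, and let $S\subset\fu$ be a suitable $B_L$-stable subvariety. We compactify $L\times^{B_L}S$ inside a full flag variety of $G$, where Brion's theorem on multiplicity-free subvarieties applies \cite{Brion03}. We recover cohomology on the open part as a direct limit, as Kato \cite{Kato} and Grantcharov \cite[\S2.3]{Grantcharov} do for their compactifications of homogeneous bundles in type $A$. The resulting vanishing shows that the ideal of $S$ has a relative Schubert filtration in the sense of van der Kallen. We then pass from one fiber to all of $T^*X$ by the descending induction of Seshadri \cite{Seshadri} and Brion \cite{Brion03}. The main new point is that, once this filtration is available, the induction controls equations as well as singularities.

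The multiplicity-freeness that we use fails in type $C$. We neither prove nor disprove Singh's conjecture for $\LG(n,2n)$ with $n\geq3$.

\section{Singularities and cohomology of conormal varieties}
In this section, we prove the results on singularities and cohomology that are needed for Singh's conjecture. The induction requires a class of subvarieties of $T^*X$ that is larger than the class of conormal varieties (Definition \ref{admissible}). We first study their fibers (Proposition \ref{fiber}), then their singularities, and finally their ideals as $B$-modules (Proposition \ref{filtration}). Until the appendix, \emph{$G$ is simply laced}.

Fix a maximal torus $T\subset B$, and let $\Delta$ be the set of simple roots of $B$. Let $\gamma\in\Delta$ be the root defining $P$, let $\varpi$ be its fundamental weight, and put $\Delta_L=\Delta\setminus\{\gamma\}$. Write $P=LU$, and let $P^-=LU^-$ be the opposite parabolic. Let $\Psi$ be the set of roots of $\fu$. We write $P_\alpha\supset B$ for the minimal parabolic attached to $\alpha\in\Delta$, and $W^P$ for the set of minimal representatives of $W/W_L$.

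The group $U$ is abelian and acts trivially on $\fu$. Root coordinates identify $U$ with $\fu$ over $\mathbf Z$. This identification is $L$-equivariant, since over $\mathbf Q$ it is the exponential map. If $\beta\in\Psi$, then $\beta+\gamma$ is not a root, so $\langle\beta,\gamma^\vee\rangle\geq0$. Consequently,
\begin{equation}\label{dominance}
\text{an $L$-dominant sum of elements of $\Psi$ is $G$-dominant.}
\end{equation}
We denote by $\cL(M)$ the sheaf on $G/B$ or $L/B_L$ associated with a module $M$, and set $\cL_\lambda=\cL(k_{-\lambda})$. Let $\cO(1)$ be the ample generator of $\operatorname{Pic}X$, or its pullback to $T^*X$.

For $w\in W^P$ and a closed $B$-stable subvariety $S\subset\fu$ with ideal $I(S)\subset k[\fu]$, define
\[
Y(w,S):=\overline{B\cdot[\dot w,S]}\subset G\times^P\fu .
\]
Put $A_w=U^-\cap\dot w^{-1}B\dot w$. The stabilizer of $wP$ in $B$ acts on the fiber $\fu$ through $B_L$. Hence the map $(a,x)\mapsto[\dot wa,x]$ gives identifications
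\begin{equation}\label{cell}
\pi^{-1}(BwP/P)\simeq A_w\times\fu,\qquad Y(w,S)\cap\pi^{-1}(BwP/P)\simeq A_w\times S.
\end{equation}

\begin{defn}\label{admissible}
We call $S$ \emph{admissible} if $S=P_{\beta_1}\cdots P_{\beta_m}\fa$ for a $B$-stable linear subspace $\fa\subset\fu$ and some $\beta_1,\dots,\beta_m\in\Delta_L$, $m\geq0$. In that case we also call each $Y(w,S)$ admissible.
\end{defn}

Both $\pi^{-1}(X_w)=Y(w,\fu)$ and $C_w$ are admissible, since
\[
C_w=Y(w,\fa_w),\qquad \fa_w:=\bigoplus_{\beta\in\Psi,\ w\beta>0}\fg_\beta .
\]

Let $D_\alpha=\operatorname{ind}_B^{P_\alpha}$, viewed as a functor on $B$-modules. Its derived functors vanish in degrees at least two. We call a $B$-module $M$ \emph{totally acyclic} if $R^1D_{\alpha_0}(D_{\alpha_1}\cdots D_{\alpha_m}M)=0$ for every sequence of simple roots. By the long exact sequence, this property passes to extensions and to cokernels of injections.

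We now state the main theorems of this section. A resolution $\phi:Z\to Y$ is \emph{rational} if $R\phi_*\cO_Z=\cO_Y$ and $R^i\phi_*\omega_Z=0$ for $i\geq1$.

\begin{thm}\label{singularities}
Every admissible $Y\subset T^*X$ is normal and Cohen--Macaulay, and has a rational resolution.
\end{thm}

\begin{thm}\label{cohomology}
Let $Y\subset T^*X$ be admissible, with ideal sheaf $\cI_Y$, and let $j\geq0$.
\begin{enumerate}
\item For $i\geq1$, we have $H^i(T^*X,\cI_Y(j))=H^i(Y,\cO(j))=0$.
\item The $B$-module $H^0(T^*X,\cI_Y(j))$ is totally acyclic.
\item In good characteristic, $k[\fg]\otimes H^0(X,\cO(j))\to H^0(Y,\cO(j))$ is surjective. In particular, $\mu(Y)$ is normal.
\end{enumerate}
\end{thm}

\subsection{Compactification of the fibers}
A subvariety of a flag variety is \emph{multiplicity-free} if its class is a sum of distinct Schubert classes. We use the following theorem, which holds in every characteristic.

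\begin{thm}[{\cite[Theorem 1]{Brion03}}]\label{Brion}
A multiplicity-free subvariety $V$ of a flag variety $\mathcal B$ is normal and Cohen--Macaulay. For every globally generated line bundle $\cL$ on $\mathcal B$, the map $H^0(\mathcal B,\cL)\to H^0(V,\cL)$ is surjective, and $H^i(V,\cL)=0$ for $i\geq1$.
\end{thm}

Consider the Borel subgroup $B'=B_LU^-$ and the flag variety $\mathcal B=G/B'$. The simple roots of $B'$ include $\Delta_L$. Let $\Omega\subset\mathcal B$ be the preimage of the big cell $UP^-/P^-$. Then
\[
\Omega=PB'/B'\simeq L\times^{B_L}\fu .
\]
Moreover, $\Omega$ is the non-vanishing locus of a section $\sigma$ of $\mathcal A$, the pullback of the ample generator of $\operatorname{Pic}(G/P^-)$. Define $V(S)\subset\mathcal B$ to be the closure of $L\times^{B_L}S$.

\begin{lem}\label{multiplicity free}
Let $S$ be admissible. Then $V(S)$ is multiplicity-free. If $\beta\in\Delta_L$ and $P_\beta S\neq S$, then $P_\beta\times^BS\to P_\beta S$ is birational.
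\end{lem}

\begin{proof}
For a simple root $\alpha$ of $B'$, let $\rho_\alpha$ be the corresponding $\mathbf P^1$-fibration of $\mathcal B$, and put $\partial_\alpha=\rho_\alpha^*\rho_{\alpha*}$. For a subvariety $V$ we have
\[
\partial_\alpha[V]=d\,[\rho_\alpha^{-1}\rho_\alpha(V)],
\]
where $d$ is the degree of $V\to\rho_\alpha(V)$, taken to be zero if this map is not generically finite. The operator $\partial_\alpha$ kills some Schubert classes and sends the others to distinct Schubert classes. Hence, if $V$ is multiplicity-free and $d\neq0$, then $d=1$ and $\rho_\alpha^{-1}\rho_\alpha(V)$ is multiplicity-free. For $V=V(S)$ and $\alpha=\beta\in\Delta_L$, this variety is $V(P_\beta S)$, and $d$ is the degree of $P_\beta\times^BS\to P_\beta S$. It therefore suffices to show that $V(\fa)$ is multiplicity-free for a $B$-stable subspace $\fa$.

Suppose first that $k=\C$; this case is known, compare \cite{AP}. The group $L$ is the fixed group of an involution $\vartheta$ acting by $-1$ on $\fu\oplus\fu^-$. So $L$ has finitely many orbits on $\mathcal B$, and $V(\fa)$ is an orbit closure. Each Schubert coefficient of a class is obtained by applying a sequence of operators $\partial_\alpha$ and reading off the coefficient of $[\mathcal B]$. Thus it is enough to prove $d\leq1$ for every orbit closure and every $\alpha$.

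Choose a Borel subgroup in the orbit and a $\vartheta$-stable maximal torus $T_1$ in it. By \cite[\S4]{RS}, we have $d\leq1$ unless $\alpha$ gives a noncompact imaginary root of $T_1$ whose reflection is represented in $N_L(T_1)$. Up to $L$-conjugacy, $T_1$ is the Cayley transform of $T$ by a set $\Gamma\subset\Psi$ of strongly orthogonal roots \cite[VI.7]{Knapp}. Its imaginary roots come from the roots $\delta$ orthogonal to $\Gamma$. Since $G$ is simply laced, such a $\delta$ is strongly orthogonal to $\Gamma$, so the Cayley transform fixes $\fg_{\pm\delta}$. In the noncompact case, one of these spaces lies in $\fu$ and the other in $\fu^-$. No element of $L$ exchanges them, so $d\leq1$.

For general $k$, note that $L\times^{B_L}\fa\subset\mathcal B$ is defined and smooth over $\mathbf Z$. Its closure is flat over $\mathbf Z$, so the fiber of this closure over $k$ has a multiplicity-free class. That fiber has $V(\fa)$ as a component, and any other components have nonnegative Schubert coefficients.
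\end{proof}

\begin{prop}\label{fiber}
Every admissible $S$ is normal and Cohen--Macaulay. For every $L$-dominant weight $\lambda$ and every $i\geq1$,
\[
H^i\bigl(L/B_L,\cL(I(S)\otimes k_{-\lambda})\bigr)=0.
\]
\end{prop}

\begin{proof}
The first claim follows from Theorem \ref{Brion}, because $L\times^{B_L}S$ is open in $V(S)$. Put $\mathcal M=G\times^{B'}k_{-\lambda}$. The projection $\Omega\to L/B_L$ is affine. Localizing at $\sigma$, we get
\begin{align*}
H^i\bigl(L/B_L,\cL(I(S)\otimes k_{-\lambda})\bigr)
&\simeq H^i\bigl(\Omega,\cI_{V(S)}\otimes\mathcal M\bigr)\\
&\simeq\varinjlim_{r}H^i\bigl(\mathcal B,\cI_{V(S)}\otimes\mathcal M\otimes\mathcal A^{r}\bigr).
\end{align*}
For large $r$, the bundle $\mathcal M\otimes\mathcal A^r$ is globally generated. The corresponding terms vanish by Theorem \ref{Brion} and Kempf vanishing.
\end{proof}

\subsection{Bott--Samelson resolution}
For $\alpha\in\Delta$, consider the action map
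\[
q_\alpha:P_\alpha\times^BT^*X\simeq\mathbf P^1\times T^*X\longrightarrow T^*X.
\]
For a $B$-equivariant quasi-coherent sheaf $\cF$, put $R^iD_\alpha\cF=R^iq_{\alpha*}(P_\alpha\times^B\cF)$. This vanishes for $i\geq2$, so $R^1D_\alpha$ preserves surjections. If $\cF$ is $P_\alpha$-equivariant, then $RD_\alpha\cF=\cF$.

\begin{lem}\label{moves}
Let $Y$ be admissible and let $\alpha\in\Delta$. Then $P_\alpha Y$ is admissible. If $P_\alpha Y\neq Y$, then $P_\alpha\times^BY\to P_\alpha Y$ is birational.
\end{lem}

\begin{proof}
Write $Y=Y(w,S)$ and $\beta=w^{-1}\alpha$. Suppose that $\beta\in\Psi$. Then $s_\alpha w\in W^P$, and $P_\alpha\times^BX_w\to X_{s_\alpha w}$ is an isomorphism over the open cell. Hence $P_\alpha\times^BY$ maps birationally onto $Y(s_\alpha w,S)$. If $\beta\in-\Psi$, the same argument gives $Y=P_\alpha Y(s_\alpha w,S)$, so $Y$ is $P_\alpha$-stable.

Otherwise $\beta$ is a root of $L$, and $\beta\in\Delta_L$ because $w\in W^P$. In this case the Levi factor of $P_\alpha$ fixes $wP$, and $BwP/P$ is $P_\alpha$-stable. In the coordinates \eqref{cell}, our map is the product of the identity of $A_w$ with $P_\beta\times^BS\to P_\beta S$. Thus $P_\alpha Y=Y(w,P_\beta S)$, and Lemma \ref{multiplicity free} applies.
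\end{proof}

The next lemma isolates the argument of Seshadri and Brion.

\begin{lem}\label{support}
Let $N\subset T^*X$ be a closed $B$-stable subset which misses some fiber of $\pi$. Suppose that, for each $\alpha\in\Delta$, either $N$ is $P_\alpha$-stable, or $P_\alpha\times^BN$ is the support of a coherent sheaf $\cF$ with $q_{\alpha*}\cF=0$. Then $N$ is empty.
\end{lem}

\begin{proof}
Suppose that $N$ is not $P_\alpha$-stable. Then some irreducible component $N_0$ is not $P_\alpha$-stable, so $q_\alpha$ is generically finite on $P_\alpha\times^BN_0$. The subsheaf $\cF_0\subset\cF$ of sections supported on $P_\alpha\times^BN_0$ has all of this set as its support. Hence $0\neq q_{\alpha*}\cF_0\subset q_{\alpha*}\cF$, a contradiction. Therefore $N$ is $G$-stable. A nonempty $G$-stable subset meets every fiber of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singularities}]
We use descending induction on $\dim Y$. Write $Y=Y(w,S)$. We apply Lemma \ref{support} to the non-normal locus and to the non-Cohen--Macaulay locus of $Y$. By \eqref{cell} and Proposition \ref{fiber}, both miss the fiber over $wP$. Both are $P_\alpha$-stable if $Y$ is.

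Suppose that $Y':=P_\alpha Y\neq Y$, and consider $q:M:=P_\alpha\times^BY\to Y'$. By induction $Y'$ is normal and Cohen--Macaulay, and by Lemma \ref{moves} the map $q$ is birational. Hence $q_*\cO_M=q_*\nu_*\cO_{\widetilde M}=\cO_{Y'}$, where $\nu:\widetilde M\to M$ is the normalization. Also $R^1q_*\cO_M=0$, since $\cO_Y$ is a quotient of $\cO_{T^*X}$. It follows that
\[
q_*\bigl(\nu_*\cO_{\widetilde M}/\cO_M\bigr)=0 .
\]
The support of this quotient is the non-normal locus of $M$.

Next, let $d=\dim M$. Grothendieck duality gives $Rq_*\omega_M^\bullet\simeq\omega_{Y'}[d]$. The fibers of $q$ have dimension at most one, so $q_*\mathcal H^i(\omega_M^\bullet)$ is a quotient of $\mathcal H^i(Rq_*\omega_M^\bullet)$. Therefore $q_*$ kills $\bigoplus_{i\neq-d}\mathcal H^i(\omega_M^\bullet)$, whose support is the non-Cohen--Macaulay locus of $M$. Since $M$ is a locally trivial bundle over $\mathbf P^1$ with fiber $Y$, Lemma \ref{support} shows that $Y$ is normal and Cohen--Macaulay.

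Finally, the proof of Lemma \ref{moves} lets us write $Y=P_{\alpha_1}\cdots P_{\alpha_l}Y(e,\fa)$, where each factor raises the dimension. The map
\[
\phi:P_{\alpha_1}\times^B\cdots\times^BP_{\alpha_l}\times^B\fa\longrightarrow Y
\]
is a resolution. Iterating the computation above gives $R\phi_*\cO=\cO_Y$. Since $Y$ is Cohen--Macaulay, duality then shows that $\phi$ is rational.
\end{proof}

The proof also shows that, for every admissible $Y$ and every $\alpha\in\Delta$,
\begin{equation}\label{one step}
RD_\alpha\cO_Y=\cO_{P_\alpha Y},\qquad RD_\alpha\cI_Y=\cI_{P_\alpha Y}.
\end{equation}
Taking $Y=Y(e,S)$, we obtain for admissible $S$ and $\beta\in\Delta_L$ that
\begin{equation}\label{one step fiber}
RD_\beta\,k[S]=k[P_\beta S],\qquad RD_\beta\,I(S)=I(P_\beta S).
\end{equation}

\subsection{Relative Schubert filtrations}
Let $\Sigma_u\subset G/B$ be the Schubert variety of $u\in W$, with boundary $\partial\Sigma_u$. Write a weight as $\nu=-u\lambda$, where $\lambda$ is $L$-dominant and $u\in W_L$ has minimal length. Then $\Sigma_u\subset P/B=L/B_L$, and we define $B_L$-modules
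\[
\mathsf P(\nu)=H^0(\Sigma_u,\cL_\lambda),\qquad
\mathsf Q(\nu)=\ker\bigl(\mathsf P(\nu)\to H^0(\partial\Sigma_u,\cL_\lambda)\bigr).
\]
Both have socle $k_\nu$, and their characters do not depend on $k$. A \emph{relative Schubert filtration} is a filtration with factors of the form $\mathsf Q(\nu)$. Van der Kallen showed that $B_L$-modules form a highest weight category with costandard objects $\mathsf Q(\nu)$ and standard objects $\mathsf P(-\nu)^*$. We use this in the following form.

\begin{thm}[{\cite{vdK89}, \cite[Chapter 3]{vdK93}}]\label{vdK}
Every finite-dimensional $B_L$-module $M$ satisfies
\[
\dim M\leq\sum_\nu\dim H^0\bigl(B_L,M\otimes\mathsf P(-\nu)\bigr)\cdot\dim\mathsf Q(\nu).
\]
The following are equivalent: equality holds; $M$ has a relative Schubert filtration; $H^1(B_L,M\otimes\mathsf P(\nu))=0$ for all $\nu$.
\end{thm}

We also need that the $L$-module $k[\fu]$ has a good filtration. Indeed, up to a character, its degree $m$ part is a direct summand of $H^0(\mathcal B,\mathcal A^r)$ for large $r$, and restriction to a Levi subgroup preserves good filtrations \cite{Mathieu}.

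\begin{prop}\label{filtration}
If $S$ is admissible, then each graded piece $I(S)_m$ has a relative Schubert filtration.
\end{prop}

\begin{proof}
Let $\beta\in\Delta_L$, and let $M,N$ be $B_L$-modules with $R^1D_\beta M=R^1D_\beta N=0$. Frobenius reciprocity and the tensor identity give
\[
H^i(B_L,M\otimes D_\beta N)\simeq H^i(P_\beta\cap L,D_\beta M\otimes D_\beta N)\simeq H^i(B_L,D_\beta M\otimes N).
\]
For a reduced word $u=s_{\beta_1}\cdots s_{\beta_l}$, we have $H^0(\Sigma_u,\cL_\lambda)=D_{\beta_1}\cdots D_{\beta_l}k_{-\lambda}$, and no $R^1$ occurs at any step \cite[II.14.15]{Jantzen}. Using \eqref{one step fiber}, we obtain
\begin{equation}\label{transfer}
H^i\bigl(B_L,I(S)\otimes H^0(\Sigma_u,\cL_\lambda)\bigr)\simeq H^i\bigl(B_L,I(S')\otimes k_{-\lambda}\bigr),
\end{equation}
where $S'=P_{\beta_l}\cdots P_{\beta_1}S$ is admissible. In characteristic zero, the right side is the space of $L$-invariants in $H^i(L/B_L,\cL(I(S')\otimes k_{-\lambda}))$. It vanishes for $i\geq1$ by Proposition \ref{fiber}, so Theorem \ref{vdK} applies.

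Now let the characteristic be positive. For any admissible $S$, let $S_\C$ be the complex variety defined by the same roots and the same word. By \eqref{one step fiber}, the characters of $k[S]$ and $\C[S_\C]$ are given by the same Demazure operators. Hence $\dim I(S)_m=\dim I(S_\C)_m$. Also, the reduction of the image of $\mathbf Z[\fu]$ in $\C[S_\C]$ surjects onto $k[S]$, so the two are equal.

Write $M^{(\lambda)}$ for the space of $B_L$-eigenvectors of weight $\lambda$ in $M$. By Theorem \ref{vdK}, the characteristic zero case, and \eqref{transfer} with $i=0$, it suffices to prove
\[
\dim I(S')^{(\lambda)}\leq\dim I(S'_\C)^{(\lambda)}
\]
for all admissible $S'$ and all $L$-dominant $\lambda$.

The good filtration gives $\dim k[\fu]^{(\lambda)}=\dim\C[\fu]^{(\lambda)}$. This is at most one, because $B_L$ has a dense orbit in $\fu$ over $\C$. So if the inequality fails, there is a nonzero $f\in I(S')^{(\lambda)}$, while $\C[S'_\C]^{(\lambda)}\neq0$. Reducing a primitive integral eigenvector gives a nonzero $g\in k[S']^{(\lambda)}$. By Proposition \ref{fiber}, the map of $L$-algebras
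\[
\bigoplus_{n\geq0}\operatorname{ind}_{B_L}^L\bigl(k[\fu]\otimes k_{-n\lambda}\bigr)\longrightarrow\bigoplus_{n\geq0}\operatorname{ind}_{B_L}^L\bigl(k[S']\otimes k_{-n\lambda}\bigr)
\]
is surjective, and $g$ is an invariant of degree one in its target. By geometric reductivity, some power $g^n$ lifts to an invariant, that is, to an element of $k[\fu]^{(n\lambda)}=kf^n$. Then $g^n=0$, which is impossible in the domain $k[S']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohomology}]
Let $\lambda$ be $G$-dominant, and let $\Sigma\subset G/B$ be a reduced union of Schubert varieties. The restriction $H^0(G/B,\cL_\lambda)\to H^0(\Sigma,\cL_\lambda)$ is surjective, and $D_\alpha H^0(\Sigma,\cL_\lambda)=H^0(P_\alpha\Sigma,\cL_\lambda)$; see \cite[Chapter 2]{vdK93}. Hence its kernel $K_\lambda(\Sigma)$ satisfies $RD_\alpha K_\lambda(\Sigma)=K_\lambda(P_\alpha\Sigma)$. In particular, $K_\lambda(\Sigma)$ is totally acyclic.

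Suppose that $\mathsf Q(-u\lambda)$ occurs in the filtration of $I(S)_m$. Then $u\lambda$, and hence $\lambda$, is a sum of elements of $\Psi$. By \eqref{dominance}, the weight $\lambda'=\lambda+j\varpi$ is $G$-dominant. As $B$-modules,
\[
\mathsf Q(-u\lambda)\otimes k_{-j\varpi}\simeq K_{\lambda'}(\partial\Sigma_u)/K_{\lambda'}(\Sigma_u).
\]
Therefore $I(S)\otimes k_{-j\varpi}$ is totally acyclic.

Similarly, $k[\fu]\otimes k_{-j\varpi}$ is filtered by modules $H^0(P/B,\cL_\lambda)$ with $\lambda$ dominant for $G$. By Kempf vanishing, $\cO(j)$ has no higher cohomology on $T^*X$, and $R_j:=H^0(T^*X,\cO(j))$ is filtered by the corresponding modules $H^0(G/B,\cL_\lambda)$. Restriction to the fiber over $eP$ is thus a surjection
\begin{equation}\label{restriction}
R_j\longrightarrow k[\fu]\otimes k_{-j\varpi}
\end{equation}
whose kernel is filtered by modules $K_\lambda(P/B)$. For $Y=Y(e,S)$, the module $H^0(\cI_Y(j))$ is the preimage of $I(S)\otimes k_{-j\varpi}$ under \eqref{restriction}. Since this $Y$ is affine, (1) and (2) follow in this case.

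The two Leray spectral sequences on $P_\alpha\times^BT^*X$, together with \eqref{one step}, give
\[
R\Gamma\bigl(\cI_{P_\alpha Y}(j)\bigr)\simeq RD_\alpha\,R\Gamma\bigl(\cI_Y(j)\bigr).
\]
So (1) and (2) pass from $Y$ to $P_\alpha Y$, and hence hold for every $Y(w,S)$.

By (1), it suffices to prove (3) for $Y=T^*X$. In good characteristic, the module $E=k[\fg]\otimes H^0(X,\cO(j))$ has a good filtration \cite[II.4.21--4.22]{Jantzen}, as does $R_j$. A map between such modules is surjective if it is surjective on lowest weight vectors, because it is then surjective on each factor of the canonical filtration.

The map \eqref{restriction} is injective on $U^-$-invariants, since $U^-P/P$ is dense in $X$. Let $\operatorname{pr}:\fg\to\fu$ be the projection along $\operatorname{Lie}P^-$, and let $s\in H^0(X,\cO(1))$ be a lowest weight vector. Up to a nonzero scalar, $f\mapsto(f\circ\operatorname{pr})\otimes s^j$ is an $L$-equivariant section of $E^{U^-}\to k[\fu]\otimes k_{-j\varpi}$. Hence $E^{U^-}\to R_j^{U^-}$ is a split surjection of $L$-modules, and $E\to R_j$ is surjective. Finally, the case $j=0$ gives $k[\mu(Y)]=H^0(Y,\cO_Y)$, which is normal.
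\end{proof}

\section{Generators for the ideal of a conormal variety}

\begin{thm}\label{equations}
Let $G$ be simply laced and let the characteristic be good. Every admissible $Y=Y(w,S)$ satisfies
\[
Y=\pi^{-1}(X_w)\cap\mu^{-1}\bigl(\mu(Y)\bigr)
\]
as schemes. In particular, this holds for $Y=C_w$.
\end{thm}

\begin{proof}
Put $I_Y=H^0(T^*X,\cI_Y)$. By Theorem \ref{cohomology}(3), every regular function on $T^*X$ is pulled back from $\fg$. Hence $I_Y$ is the image of the ideal of $\mu(Y)$. The scheme $\pi^{-1}(X_w)$ is reduced and equals $Y(w,\fu)$. So the intersection in the statement has ideal sheaf
\[
\cJ_Y:=\cI_{Y(w,\fu)}+I_Y\cdot\cO_{T^*X}\subset\cI_Y .
\]
We prove that $\cT:=\cI_Y/\cJ_Y$ vanishes by descending induction on $\dim Y$, applying Lemma \ref{support} to its support.

First, let $f\in I(S)$, and define a function on $T^*X$ by
\[
F(z)=f\bigl(\operatorname{pr}(\dot w^{-1}\mu(z))\bigr).
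\]
For $a\in U^-$ and $x\in\fu$ we have $\operatorname{pr}(a\cdot x)=x$, so $F([\dot wa,x])=f(x)$. By \eqref{cell}, these functions lie in $I_Y$ and generate the ideal of $Y$ in $\pi^{-1}(BwP/P)$. Thus the support of $\cT$ misses the fiber over $wP$.

If $Y$ is $P_\alpha$-stable, then so are $X_w=\pi(Y)$ and $I_Y$, and hence so is the support of $\cT$. Suppose instead that $Y':=P_\alpha Y\neq Y$. There is a $B$-equivariant surjection
\[
\cI_{Y(w,\fu)}\oplus\bigl(I_Y\otimes_k\cO_{T^*X}\bigr)\longrightarrow\cJ_Y .
\]
The functor $R^1D_\alpha$ kills the first summand by \eqref{one step}. It sends the second to $R^1D_\alpha(I_Y)\otimes_k\cO_{T^*X}$, which is zero by Theorem \ref{cohomology}(2). Hence $R^1D_\alpha\cJ_Y=0$, and so
\[
D_\alpha\cT\simeq D_\alpha\cI_Y/D_\alpha\cJ_Y=\cI_{Y'}/D_\alpha\cJ_Y .
\]
Now $\cJ_{Y'}$ is a $P_\alpha$-stable ideal contained in $\cJ_Y$, so $\cJ_{Y'}\subset D_\alpha\cJ_Y$. By induction, $\cJ_{Y'}=\cI_{Y'}$. Therefore $D_\alpha\cT=0$, and Lemma \ref{support} gives $\cT=0$.
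\end{proof}

The linear equations of $C_w$ already yield a statement about $X_w$ itself.

\begin{cor}
Let $k=\C$, and suppose that $X$ is not $\LG(n,2n)$ with $n\geq3$. The tangent sheaf of every Schubert variety $X_w$ is generated by the Lie algebra of its stabilizer in $G$.
\end{cor}

\begin{proof}
Grade the ideal of $C_w$ in $\pi^{-1}(X_w)$ by degree along the fibers. Its degree one part consists of the sections of $T_X|_{X_w}$ that are generically tangent to $X_w$, so it is the tangent sheaf of $X_w$. By Theorem \ref{equations} and Proposition \ref{quadrics} below, it is generated by the linear forms on $\fg$ that vanish on $\mu(C_w)$. Under the Killing form, these are the elements of $\fg$ tangent to $X_w$.
\end{proof}

\appendix
\section{Odd quadrics and Lagrangian Grassmannians}
In this appendix, we treat the cominuscule flag varieties of types $B$ and $C$, for which good characteristic means $\operatorname{char}k\neq2$. We obtain the following result:

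\begin{thm}\label{classification}
Let $X$ be a cominuscule flag variety in good characteristic. If $X=\LG(n,2n)$ with $n\geq3$, then some $C_w$ is neither normal nor Cohen--Macaulay. In all other cases, every $C_w$ is normal and Cohen--Macaulay.
\end{thm}

Below we use that $\mu(C_w)$ lies in the nilradical of any parabolic subgroup stabilizing $X_w$.

\begin{prop}\label{quadrics}
Let $X$ be a quadric of dimension $2n-1$. Then every $C_w$ is normal and Cohen--Macaulay, and equals $\pi^{-1}(X_w)\cap\mu^{-1}(\mu(C_w))$ as a scheme.
\end{prop}

\begin{proof}
Write $X\subset\mathbf P(E)$ and $\fg=\wedge^2E$. Every nonempty closed conical $B$-stable subset of $T^*X$ meets the fiber over the $B$-fixed point $[e]$. So we may work in a chart around this point. Choose an isotropic $e^*$ with $(e,e^*)=1$, and put $E'=\langle e,e^*\rangle^\perp$. The chart has coordinates $(z,z')\in E'\times E'$, with $\pi=[u]$ and $\mu=u\wedge u'$, where
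\[
u=e+z-\tfrac12(z,z)e^*,\qquad u'=z'-(z,z')e^*.
\]
Contracting $u\wedge u'$ with $e^*$ gives $u'$, so the coordinates of $u'$ are pullbacks of linear forms on $\fg$. This settles the case $X_w=X$.

Every other Schubert variety is $\mathbf P(F)$ or $X\cap\mathbf P(F^\perp)$, where $F\ni e$ is isotropic of dimension $j$, and $j\leq n-1$ in the second case. In both cases $\mu(C_w)\subset F\wedge F^\perp$. Choose a Witt decomposition $E'=F'\oplus N\oplus F'^*$ with $F=ke\oplus F'$. Write $z=a+y+b$ and $z'=a'+y'+b'$ accordingly.

If $X_w=\mathbf P(F)$, then the equations of the intersection include $y=b=b'=0$. These define an affine space of dimension $2n-1$.

If $X_w=X\cap\mathbf P(F^\perp)$, then the equations of $X_w$ and of $F\wedge F^\perp$ give
\[
b=b'=0,\qquad(y,y)=(y,y')=0,\qquad y\wedge y'=0.
\]
At a general point of $C_w$, the vector $y'$ is therefore a multiple of $y$. So $(y',y')$ vanishes on $C_w$, and it is pulled back from $\fg$. Together these equations define the product of $\mathbf A^{2j-2}$ with the affine cone over the Segre embedding of $\mathbf P^1\times X'$, where $X'\subset\mathbf P(N)$ is a smooth quadric of positive dimension. This product is integral of dimension $2n-1$. It is normal and Cohen--Macaulay, because $\mathbf P^1\times X'$ is a flag variety.

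In either case the intersection contains $C_w$ and lies in an integral scheme of the same dimension. Hence all three coincide.
\end{proof}

\begin{prop}\label{lagrangian}
Let $X=\LG(n,2n)$ with $n\geq3$, and let $F$ be the $B$-stable isotropic subspace of dimension $n-1$. The conormal variety $C$ of the Schubert variety $\{V:V\cap F\neq0\}$ is neither normal nor Cohen--Macaulay.
\end{prop}

\begin{proof}
Write $\fg=S^2E$, so that $T_V^*X=S^2V$. The Schubert variety has codimension two. At a general point $V$ of it, $\ell=V\cap F$ is a line and $\Pi=V\cap F^\perp$ is a plane. The conormal space there lies in $S^2V\cap(F\cdot F^\perp)=\ell\cdot\Pi$, so it equals this two-dimensional space. Hence
\[
\widetilde C=\{(\ell,\Pi,V,x):\ \ell\subset F,\ \ \ell\subset\Pi\subset V\cap F^\perp,\ \ x\in\ell\cdot\Pi\}
\]
maps properly and birationally onto $C$. Choosing $\ell$, $\Pi$, $V$ and $x$ in turn shows that $\widetilde C$ is smooth and irreducible.

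We restrict to the open sets where $x$ has rank two, so that $x=uu'$ with $u,u'$ independent. Then $\Pi=\langle u,u'\rangle$, and $\ell$ is one of the lines $ku$ and $ku'$. Thus $\widetilde C$ is closed in the \'etale double cover of the rank two stratum of $T^*X$ that chooses one of these lines. In particular, $\widetilde C\to C$ is finite and unramified there.

The fibers have two points over the nonempty locus $N$ where $u,u'\in F$, and one point elsewhere. So $C$ is smooth away from $N$ and is not normal along $N$. Choosing $\Pi\subset F$, then $V\supset\Pi$, and then $x\in S^2\Pi$, we find
\[
\dim N=2(n-3)+\binom{n-1}{2}+3=\binom{n+1}{2}-2=\dim C-2.
\]
By Serre's criterion, $C$ fails condition $S_2$, so it is not Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
If $G$ is not simply laced, then $X$ is an odd quadric or a Lagrangian Grassmannian, and $\LG(2,4)$ is a three-dimensional quadric. The result now follows from Theorem \ref{singularities} and Propositions \ref{quadrics} and \ref{lagrangian}.
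\end{proof}

\end{document}
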